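# An elementary proof that the Forni bundle is flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Eskin and Möller proved that the Forni bundle of an affine invariant submanifold is flat and orthogonal to the tangent bundle. We give a short proof whose only dynamical input is the Poincaré recurrence theorem. We also recover their version for arbitrary invariant measures and their two corollaries.

## 1. Introduction

Let $\mathcal H_1(\kappa)$ be a stratum of area-one translation surfaces, with underlying surface $M$ and set of zeros $\Sigma$. Let $p:H^1(M,\Sigma)\to H^1(M)$ be the natural map. Identify cohomology groups along an $SL(2,\mathbb R)$-orbit by the Gauss–Manin connection, and write $\|\cdot\|_x$ for the Hodge norm at $x$. The *Forni subspace* is

$$F(x)=\{v\in H^1(M;\mathbb R):\ \|v\|_{gx}=\|v\|_x\ \text{ for all } g\in SL(2,\mathbb R)\}.$$

Lemma 1 shows that this is a linear subspace. It is therefore the maximal invariant subspace on which the Kontsevich–Zorich cocycle acts by Hodge isometries, as in [AEM].

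An ergodic $SL(2,\mathbb R)$-invariant probability measure $\nu$ is *affine* if the cone $\mathcal N$ over its support is locally, in period coordinates, an open subset of $V\otimes\mathbb C$ for a subspace $V=T_{\mathbb R}\mathcal N\subset H^1(M,\Sigma;\mathbb R)$, and $\nu$ is induced by Lebesgue measure there.

**Theorem A** ([AEM, Theorem 1.3]). *Let $\nu$ be affine.*

*(a) Outside a $\nu$-null set, $F$ coincides with a flat subbundle of the Hodge bundle over $\mathcal N$.*

*(b) For $\nu$-almost every $x$, the spaces $p(T_{\mathbb R}\mathcal N)$ and $F(x)$ are orthogonal for the Hodge inner product.*

*(c) For $\nu$-almost every $x$, they are orthogonal for the intersection form.*

### Previous proofs

The proof in [AEM] uses Oseledets' theorem, Forni's spectral gap [Fo], and the structure theory of invariant subbundles [FMZ], [EM, Appendix A]. It constructs holonomies along stable and unstable leaves, determines them by comparing Taylor expansions with Lyapunov exponents, and composes them around a quadrilateral.

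Filip [Fi] later proved general semisimplicity, Hodge rigidity and polynomiality theorems for invariant subbundles. Building on these, Eskin, Filip and Wright [EFW] computed the algebraic hull of the cocycle. Their results go well beyond Theorem A and use more machinery. These are the approaches known to me; I have not been able to search the literature.

### What is new

The statements are due to Avila, Eskin and Möller. The contribution here is the proof, which has three steps.

1. $F(x)$ is the real part of the space $K(x)$ of classes that stay holomorphic over the whole Teichmüller disc of $x$. This is known (compare [FMZ], [Mö]), and we prove it directly.
2. For almost every $x$, a family of holomorphic classes of degree at most one in the disc parameter is, modulo $K(x)$, a multiple of the tautological family.
3. The first derivatives of a section of $K$ form such a family. Equality of mixed partial derivatives forces the multiple to be zero.

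Steps 2 and 3 are the new argument, although the use of mixed partials is an infinitesimal analogue of the quadrilateral in [AEM]. The proof of Theorem A uses no Lyapunov exponents, spectral gap, invariant foliations, curvature formulas or semisimplicity. It ends in §5. Section 6 treats the remaining results of [AEM].

## 2. Notation and classical facts

We work with marked translation surfaces of arbitrary area. Then $H=H^1(M;\mathbb C)$ is a fixed vector space, and "flat" means "locally constant". "Almost every" refers to the image in $\mathcal H_1(\kappa)$ after rescaling and forgetting the marking. Put

$$\langle \xi,\eta\rangle=\int_M\xi\wedge\eta,\qquad h(\xi,\eta)=\tfrac i2\langle\xi,\bar\eta\rangle,\qquad g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}.$$

We use three classical facts.

**Hodge theory of a Riemann surface.** The space $H^{1,0}(x)\subset H$ is Lagrangian, and the Hermitian form $h$ is positive definite on it. The Hodge norm of a class is the least $L^2$ norm of a closed representative. It satisfies $|h(\xi,\xi)|\le\|\xi\|_x^2$. Every real class is the imaginary part of a unique $\alpha\in H^{1,0}(x)$, and the Hodge inner product satisfies

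$$(\operatorname{Im}\alpha,\,l)_x=\langle\operatorname{Re}\alpha,\,l\rangle\qquad\text{for all real } l. \tag{1}$$

**Holomorphy of periods.** The Riemann period matrix is holomorphic in period coordinates. Hence $H^{1,0}(x)=\ker R(x)$ for a matrix $R(x)$ that depends holomorphically on the marked surface $x$.

**Quasiconformal invariance.** The identity map between two surfaces in one $GL^+(2,\mathbb R)$-orbit is quasiconformal. So they have the same closed $L^2$ one-forms, and these forms compute cohomology classes and $\langle\cdot,\cdot\rangle$. Since $g_t$ preserves area and stretches covectors by at most $e^{|t|}$,

$$\|\xi\|_{g_tx}\le e^{|t|}\|\xi\|_x. \tag{2}$$

Write the one-form of $x$ as $a+ib$ with $a,b$ real, and use the same letters for their absolute cohomology classes. Thus $\langle a,b\rangle>0$ is the area. For $\tau$ in the upper half-plane $\mathbb H$, let $x_\tau$ be the translation surface with one-form $a+\tau b$. It depends holomorphically on $\tau$, and $x_i=x$. Every point of the $GL^+(2,\mathbb R)$-orbit of $x$ is a complex multiple of some $x_\tau$. Define

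$$K(x)=\bigcap_{\tau\in\mathbb H}H^{1,0}(x_\tau).$$

This space is constant along orbits. Each $H^{1,0}(x_\tau)$ is isotropic and contains $a+\tau b$, so

$$\langle K(x),K(x)\rangle=\langle K(x),a\rangle=\langle K(x),b\rangle=0. \tag{3}$$

## 3. Two properties of $K$

**Lemma 1.** *For every $x$, we have $F(x)=\operatorname{Im}K(x)=\operatorname{Re}K(x)$.*

*Proof.* The second equality holds because $K(x)$ is a complex subspace. If $u+iv\in K(x)$ with $u,v$ real, then (1) gives $\|v\|_{gx}^2=\langle u,v\rangle$ for all $g$. So $v\in F(x)$.

Conversely, let $v\in F(x)$. Choose a real class $u$ with $u+iv\in H^{1,0}(x)$, and a real Lagrangian subspace $\Lambda$ containing $v$. Since $h$ vanishes on $\Lambda_{\mathbb C}$, we have $H=H^{1,0}(x_\tau)\oplus\Lambda_{\mathbb C}$. Let $\alpha_\tau$ be the component of $u$ in the first summand. It is holomorphic in $\tau$, and $\alpha_i=u+iv$.

Both $w_\tau=\operatorname{Im}\alpha_\tau$ and $\operatorname{Re}\alpha_\tau-u$ lie in $\Lambda$. So (1) gives $(w_\tau,l)_{x_\tau}=\langle u,l\rangle$ for $l\in\Lambda$. Using $v\in F(x)$, we get

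$$\|v-w_\tau\|_{x_\tau}^2=\|v\|_x^2-2\langle u,v\rangle+\langle u,w_\tau\rangle .$$

This function of $\tau$ is harmonic, nonnegative, and zero at $\tau=i$. It therefore vanishes identically. The holomorphic function $\alpha_\tau$ thus has constant imaginary part, so it is constant. Hence $u+iv\in K(x)$. ∎

By Lemma 1 and (1), the Hodge complement $F(x)^\perp$ equals the symplectic complement of $F(x)$. In particular, parts (b) and (c) of Theorem A are equivalent.

**Lemma 2.** *The function $\dim K$ is upper semicontinuous. Let $U$ be a connected real-analytic submanifold of the marked stratum, and let $U^*\subset U$ be the open set where $\dim K|_U$ is minimal. Then $K$ is real-analytic on $U^*$, and $U\setminus U^*$ lies in the zero set of a nonzero analytic function on $U$.*

*Proof.* Given $x$, finitely many parameters $\tau_j$ suffice to cut out $K(x)$. Stack the matrices $R(y_{\tau_j})$ into one matrix $Q(y)$, which is real-analytic in $y$. Choose a minor $\delta$ of size $\operatorname{rank}Q(x)$ with $\delta(x)\ne0$. Wherever $\delta(y)\neq0$,

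$$K(y)\subset\ker Q(y),\qquad \dim\ker Q(y)\le\dim K(x).$$

This proves semicontinuity. If $x\in U^*$, minimality shows that $U\cap\{\delta\ne0\}\subset U^*$, and that on this set $K=\ker Q$ with $Q$ of constant rank. ∎

## 4. Pencils

A *pencil at $x$* is a pair $(\xi,\eta)\in H\times H$ such that

$$\xi+\tau\eta\in H^{1,0}(x_\tau)\qquad\text{for all }\tau\in\mathbb H.$$

The pair $(a,b)$ is a pencil, and so is any pair of elements of $K(x)$. Call $x$ *good* if these span all pencils. Equivalently, for each pencil there is $c\in\mathbb C$ with

$$\xi\equiv ca,\qquad \eta\equiv cb\pmod{K(x)}.$$

Goodness is unchanged by rescaling $x$ or changing its marking.

**Lemma 3.** *For any $g_t$-invariant probability measure on $\mathcal H_1(\kappa)$, almost every point is good.*

*Proof.* Let $P(x)$ be the space of pencils with both entries $h$-orthogonal to $K(x)$. Since $h$ is definite on $K(x)$, every pencil is congruent modulo $K(x)$ to one in $P(x)$. It suffices to show that $P(x)=\mathbb C\cdot(a,b)$ almost everywhere.

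*Step 1: both entries are $h$-null.* If one entry of $(\xi,\eta)\in P(x)$ vanishes, the other lies in $K(x)$, and so it vanishes too. Thus $\|\xi\|_x$ and $\|\eta\|_x$ are two norms on the finite-dimensional space $P(x)$. Let $C(x)\ge1$ be the least constant such that each is at most $C(x)$ times the other.

The function $C$ does not depend on the marking. It is Borel, since a countable dense set of parameters $\tau$ suffices to define $K$ and $P$. Apply Poincaré recurrence to the sets $\{C\le n\}$. For almost every $x$, the function $C(g_tx)$ is then bounded along a sequence $t\to+\infty$ and along a sequence $t\to-\infty$. Fix such an $x$, and let $(\xi,\eta)\in P(x)$.

The surface $(g_tx)_\tau$ has one-form $e^t(a+e^{-2t}\tau b)$. Therefore $(e^t\xi,e^{-t}\eta)\in P(g_tx)$. For $t>0$, (2) now gives

$$\|\xi\|_{g_tx}\le C(g_tx)\,e^{-2t}\|\eta\|_{g_tx}\le C(g_tx)\,e^{-t}\|\eta\|_x .$$

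The right side tends to zero along a sequence. Since $|h(\xi,\xi)|\le\|\xi\|^2_{g_tx}$ for all $t$, we get $h(\xi,\xi)=0$. Negative times give $h(\eta,\eta)=0$ in the same way.

*Step 2: a pencil with null entries is a multiple of $(a,b)$.* Put $\mu=h(\eta,\xi)$. For every $\tau\in\mathbb H$,

$$0\le h(\xi+\tau\eta,\xi+\tau\eta)=2\operatorname{Re}(\tau\mu).$$

So $\mu$ is purely imaginary, and for all $\tau,\sigma\in\mathbb H$,

$$h(\xi+\tau\eta,\ \xi+\sigma\eta)=\mu(\tau-\bar\sigma).$$

Write the holomorphic form on $x_\tau$ representing $\xi+\tau\eta$ as $f_\tau\cdot(a+\tau b)$. The function $f_\tau$ is smooth off $\Sigma$ and lies in $L^2(M,a\wedge b)$. Computing the same pairing with these forms gives

$$h(\xi+\tau\eta,\ \xi+\sigma\eta)=\tfrac i2(\bar\sigma-\tau)\int_M f_\tau\overline{f_\sigma}\;a\wedge b .$$

Hence $\int f_\tau\overline{f_\sigma}\,a\wedge b=2i\mu$ for all $\tau,\sigma$. Expanding the square gives $\int|f_\tau-f_\sigma|^2\,a\wedge b=0$, so $f_\tau=f$ is independent of $\tau$.

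The form $f\cdot(a+\tau b)$ is closed for every $\tau$. Therefore $df\wedge a=df\wedge b=0$ on $M\setminus\Sigma$. So $f$ is a constant $c$, and $(\xi,\eta)=c(a,b)$. ∎

## 5. Proof of Theorem A

A *linear piece* is a subset of a period chart that corresponds to a connected open subset of $V\otimes\mathbb C$, for some subspace $V\subset H^1(M,\Sigma;\mathbb R)$.

**Lemma 4.** *Let $U$ be a linear piece. The derivative of $K$, as a map from $U^*$ to a Grassmannian, vanishes at every good point of $U^*$.*

*Proof.* Let $\alpha$ be a smooth local section of $K$ over $U^*$, and let $v\in V$. Write $D$ and $D'$ for differentiation in the constant directions $v$ and $iv$. We must show that $D\alpha$ and $D'\alpha$ lie in $K$ at good points.

Fix $\tau$. In period coordinates, $x\mapsto x_\tau$ is real-linear and sends $v$ to $v$ and $iv$ to $\tau v$. Since $R$ is holomorphic, $D'-\tau D$ annihilates the function $x\mapsto R(x_\tau)$. Applying this operator to the identity $R(x_\tau)\alpha(x)=0$ gives

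$$D'\alpha-\tau D\alpha\in H^{1,0}(x_\tau). \tag{4}$$

So $(D'\alpha,-D\alpha)$ is a pencil at every point where $\alpha$ is defined.

The class $\alpha$ also lies in the isotropic space $H^{1,0}(x_\tau)$. Since $\tau$ is arbitrary, (4) gives $\langle\alpha,D\alpha\rangle=\langle\alpha,D'\alpha\rangle=0$ identically. As $DD'=D'D$,

$$0=D\langle\alpha,D'\alpha\rangle-D'\langle\alpha,D\alpha\rangle=2\langle D\alpha,D'\alpha\rangle .$$

At a good point, $D'\alpha\equiv ca$ and $D\alpha\equiv-cb$ modulo $K$, for some $c\in\mathbb C$. By (3),

$$0=\langle D\alpha,D'\alpha\rangle=c^2\langle a,b\rangle .$$

The area $\langle a,b\rangle$ is positive, so $c=0$. ∎

**Proof of Theorem A.** Cover $\mathcal N$ by linear pieces $U\subset V\otimes\mathbb C$, with $V=T_{\mathbb R}\mathcal N$. By Lemmas 2 and 3, both $U^*$ and the set of good points have full Lebesgue measure in $U$. By Lemma 4 and continuity, $dK=0$ on $U^*$. So $K$ equals a fixed space $K_0$ on some nonempty open subset of $U^*$.

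For each $\tau$, the analytic identity $R(x_\tau)K_0=0$ extends to all of $U$. Hence $K_0\subset K(x)$ on $U$, with equality on $U^*$. Being the almost-everywhere values of $K$, the spaces $K_0$ agree on overlaps and are compatible with changes of marking. They define a flat bundle $\mathcal K$ over $\mathcal N$. By Lemma 1, $F=\operatorname{Re}\mathcal K$ almost everywhere. This proves (a).

By (3), $\langle K_0,p(x)\rangle=\langle K_0,a+ib\rangle=0$ for every $x\in U$. Since $U$ spans $V\otimes\mathbb C$, we get $\langle K_0,p(V)\rangle=0$. Taking real parts proves (c), and (b) follows from (1). ∎

## 6. The other results of Avila–Eskin–Möller

This section is not needed for Theorem A. Each subsection uses one further published input, which [AEM] also uses.

### 6.1. Arbitrary invariant measures

The next theorem is an ingredient in the measure classification of [EM], so we prove it without that classification.

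**Theorem B** (compare [AEM, Proposition 7.1 and Theorem 7.2]). *Let $\nu$ be any ergodic $SL(2,\mathbb R)$-invariant probability measure on $\mathcal H_1(\kappa)$. For almost every $x$, and all $y\in\operatorname{supp}\nu$ sufficiently near $x$,*

$$F(y)=F(x)\qquad\text{and}\qquad p(y-x)\in F(x)^\perp\otimes\mathbb C .$$

As in [AEM], we enclose the support in an analytic manifold and show that this manifold is linear, following an idea of Avila and Gouëzel [AG]. Put

$$W(x)=\{w\in H^1(M,\Sigma;\mathbb R):\langle p(w),a\rangle=\langle p(w),b\rangle=0\}.$$

The further input is Oseledets' theorem together with Forni's spectral gap [Fo, §2]: *for every ergodic $g_t$-invariant probability measure, the Kontsevich–Zorich exponents on $W$ lie in $(-1,1)$.* Forni's statement concerns absolute cohomology, and $\ker p$ contributes only zero exponents.

*Proof.* Let $S$ be the cone over $\operatorname{supp}\nu$, lifted to the marked stratum. For $x\in S$, let $T_x$ be the common kernel of the differentials at $x$ of all real-analytic germs vanishing on $S$.

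The functions $\dim T_x$ and $\dim K(x)$ are invariant and upper semicontinuous on $S$. Each attains its minimum on a nonempty, relatively open, invariant set, which has full measure by ergodicity. Let $S'$ be the intersection of these two sets, and fix $x\in S'$.

Choose germs vanishing on $S$ whose differentials are independent and cut out $T_x$. They define a connected analytic manifold $U$ containing $S$ near $x$. We shrink $U$ as needed. For $y\in S$ near $x$ we have $T_y\subset T_yU$, and minimality gives $T_y=T_yU$. In particular, $T_y$ is continuous on $S'$.

*(i) An analytic function $f$ on $U$ that vanishes on $S$ near $x$ is zero.* Indeed, $df$ vanishes on $T_y=T_yU$ for $y\in S$ near $x$. So the partial derivatives of $f$ in coordinates on $U$ also vanish on $S$ near $x$. By induction, the Taylor series of $f$ at $x$ is zero.

*(ii) $U$ is a linear piece.* The space $T_y$ contains the tangent space $\mathbb Cy+\mathbb C\bar y$ of the $GL^+(2,\mathbb R)$-orbit. It is therefore the direct sum of that space and $T_y\cap(W\oplus iW)$.

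The derivative of $g_t$ sends $w+iw'$ to $e^tw+ie^{-t}w'$. By the spectral gap, its exponents are positive on $W$ and negative on $iW$. By Oseledets' theorem, the invariant subbundle $T\cap(W\oplus iW)$ is almost everywhere the sum of its intersections with $W$ and $iW$. Thus $\overline{T_y}=T_y$ almost everywhere, and by continuity everywhere on $S'$.

Applying this also to $T_{e^{i\pi/4}y}=e^{i\pi/4}T_y$ gives $iT_y=T_y$. By (i), the analytic conditions $\overline{T_yU}=T_yU=iT_yU$ hold throughout $U$. So $U$ is a complex submanifold whose Gauss map $y\mapsto T_yU$ is both holomorphic and antiholomorphic. The Gauss map is therefore constant, with value $V\otimes\mathbb C$ for a real subspace $V$. Since $x\in T_x$, this proves (ii).

By (i) and Lemma 2, $S'$ meets $U^*$. As $\dim K$ is constant on $S'$, we have $x\in U^*$, and we may shrink $U$ so that $U=U^*$. Good points are dense in $S$ by Lemma 3. Lemma 4 then shows that $dK$ vanishes on $S$ near $x$, and (i) shows that $K$ is constant on $U$ near $x$.

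Thus $F(y)=F(x)$ for $y\in S$ near $x$. By (3) and Lemma 1, both $p(x)$ and $p(y)$ lie in $F(x)^\perp\otimes\mathbb C$. ∎

### 6.2. The two corollaries

The further input here is the following result [EM, Theorems A.4 and A.5], based on [Fo] and [FMZ]: *for an ergodic $SL(2,\mathbb R)$-invariant probability measure, the cocycle acts by Hodge isometries on every isotropic invariant subbundle of the real Hodge bundle.*

**Corollary** ([AEM, Theorems 1.4 and 1.5]). *Over an affine invariant submanifold $\mathcal N$, the bundle $p(T_{\mathbb R}\mathcal N)$ is symplectic, and every flat subbundle $L$ of the real Hodge bundle has a flat complement.*

*Proof.* Write $\dagger$ for the symplectic complement. The radical $L_0=L\cap L^\dagger$ is flat and isotropic. So it lies in $F$ almost everywhere, and hence in $\operatorname{Re}\mathcal K$ everywhere. For $L=p(T_{\mathbb R}\mathcal N)$, Theorem A(b) forces $L_0=0$.

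For general $L$, define a flat operator $J$ on $\operatorname{Re}\mathcal K$ by $J(\operatorname{Re}\alpha)=\operatorname{Im}\alpha$ for $\alpha\in\mathcal K$. It satisfies $\langle m,Jm\rangle>0$ for $m\neq0$.

Suppose that $l+Jm$, with $l\in L$ and $m\in L_0$, is symplectically orthogonal to $L+JL_0$. Pairing with $m$ gives $m=0$. Then $l\in L_0$, and pairing with $Jl$ gives $l=0$. So the sum $L+JL_0$ is direct and symplectic. Consequently $JL_0\oplus(L\oplus JL_0)^\dagger$ is a flat complement to $L$. ∎
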